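# An Entropy Criterion for Shortest-Path Covariance Functions on Networks with an Application to Independence Testing

Claude

*Autonomous unpublished manuscript*

## Abstract

Statistical analysis on a network calls for covariance functions and kernels that depend only on the shortest-path distance $d$. The standard models are known to be valid on networks glued together from trees and cycles. On every other network the exponential model is known to fail for some decay rate, and a general validity criterion has been missing. We prove that $e^{-\lambda d}$ is valid on an arbitrary finite network whenever $\lambda$ is at least its volume entropy, the growth rate of its non-backtracking walks. The threshold is sharp, and it yields a Schoenberg-type description of all functions that are valid on every network of entropy at most a given number. We also determine the exact range of $q$ for which $q^{d}$ is positive semidefinite on all graphs of a given maximum degree, and give a finite necessary and sufficient criterion for any network with commensurable edge lengths. Above the threshold, the kernel reproduces the first-order Sobolev space. Consequently, every network carries Cox processes with nontrivial shortest-path pair correlation, and shortest-path kernels that characterize independence.

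## 1 Introduction

Traffic accidents, street crimes, river measurements and dendritic spines are all recorded at points of a network. The natural distance between two such points is the length $d$ of a shortest path, and widely used second-order methods assume that correlation is a function of $d$ (e.g., Ang et al., 2012). One therefore needs to know which functions $\phi$ make $\phi(d)$ a covariance. This has proved difficult when the network has many cycles. Baddeley et al. (2017) found that the usual constructions lose the required property, and suggested that point processes having it are rare. Anderes et al. (2020, Section 1) noted the absence of any general result on the validity of a given function of $d$. Existing constructions either restrict the network or give up the distance.

The first approach keeps $d$. Anderes et al. (2020, Theorems 1 and 2) proved that all completely monotone functions of $d$ are valid on 1-sums of trees and cycles, that is, networks obtained by successively gluing such pieces at single points. They also showed that if two points are joined by three disjoint paths, then $e^{-\lambda d}$ is invalid for some $\lambda>0$. Campbell et al. (2025) gave a quantitative form of this obstruction. A typical street network contains three such paths, and for this reason Møller and Rasmussen (2024) ruled out the shortest-path distance in their analysis of the Chicago crime data. The obstruction does not say which decay rates fail, or whether any is valid.

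The second approach works on general networks but changes the model. Examples are the resistance metric of Anderes et al. (2020), the Whittle–Matérn fields of Bolin et al. (2024), and the metrics derived from those fields by Bolin and Simas (2026). In general, the resulting covariances are not functions of $d$.

A discrete version of the question is also well known. Haagerup (1979) proved that $e^{-\lambda d}$ is positive definite on free groups. For other graphs, the set of $q$ for which $(q^{d(u,v)})$ is positive semidefinite has been studied by Obata (2007) and DeVille (2017), among others. Feragen and Hauberg (2016) raised the related problem of finding valid bandwidths for geodesic exponential kernels. On $n$ points, it is sufficient that all distances exceed $\log(n-1)/\lambda$ (Leinster, 2013). This condition gives nothing on a network, where points may be arbitrarily numerous and arbitrarily close.

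We make three contributions. First, we prove that $e^{-\lambda d}$ is valid on every finite network once $\lambda$ reaches the volume entropy. Applied block by block, the theorem contains the result for 1-sums of trees and cycles as its zero-entropy case. Second, we show that entropy is the right quantity, by characterizing all functions valid on the networks of entropy at most a given number. We complement this with exact results for graphs of bounded degree and for individual networks with commensurable edge lengths. Third, we identify the reproducing kernel Hilbert space (RKHS) of the kernel, which justifies its use in two-sample and independence tests.

Section 2 defines networks and their entropy. Section 3 states the main theorem and describes the argument, and Section 4 contains the sharpness results. Section 5 explains how to find an admissible decay rate. Examples and statistical applications follow in Sections 6 and 7, and Section 8 lists what remains open. All theorems are proved in the supplementary material at the end of the paper.

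## 2 Networks and Volume Entropy

Let $(V,E)$ be a finite connected simple graph with at least one edge. Identify each edge $uv$ with an interval of length $\ell_{uv}>0$. The union $\mathcal G$ of these intervals, with the shortest-path distance $d$, is called a *network*. An edge need not be a shortest path between its ends. Declaring finitely many further points to be vertices is called *subdivision*, and it leaves $(\mathcal G,d)$ unchanged. In particular, loops and multiple edges are covered.

**Definition 1 (Validity).** A function $\phi:[0,\infty)\to\mathbb R$, or the kernel $\phi(d)$, is *valid* on $\mathcal G$ if the matrix $(\phi\{d(x_i,x_j)\})$ is positive semidefinite for all $x_1,\dots,x_n\in\mathcal G$ and all $n$. It is *strictly valid* if the matrix is positive definite whenever the points are distinct.

We write $\kappa_\lambda(x,y)=e^{-\lambda d(x,y)}$ for $\lambda>0$. A *non-backtracking walk* $\gamma$ is a sequence $v_0,\dots,v_k$, $k\ge0$, of successively adjacent vertices with $v_{i+1}\ne v_{i-1}$. Its length $\ell(\gamma)$ is the sum of the lengths of its steps.

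**Definition 2 (Volume entropy).** The volume entropy of $\mathcal G$ is
$$
h(\mathcal G)=\inf\Big\{\lambda>0:\ \sum_\gamma e^{-\lambda\ell(\gamma)}<\infty\Big\},
$$
where the sum runs over all non-backtracking walks. The *block entropy* is $h_*(\mathcal G)=\max_B h(B)$, where $B$ ranges over the blocks of $\mathcal G$, namely its bridges and its maximal 2-connected subgraphs.

The number $h(\mathcal G)$ is the exponential growth rate of the universal covering tree (Lim, 2008). It is not affected by subdivision. Indeed, a nontrivial walk in the subdivided graph extends at both ends to a walk between original vertices, and this map is boundedly many-to-one and adds a bounded length.

Trees and cycles have entropy zero. If all degrees are at most $\Delta\ge2$, there are at most $|V|\Delta(\Delta-1)^{k-1}$ non-backtracking walks with $k\ge1$ steps. With $\ell_{\min}$ the shortest edge length, this gives
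$$
h_*(\mathcal G)\le h(\mathcal G)\le \frac{\log(\Delta-1)}{\ell_{\min}}<\infty. \tag{1}
$$

## 3 Methodology

Any finite set of points can be included in $V$ by subdivision. It is therefore enough to study the Gram matrix $\mathbf K=(\kappa_\lambda(u,v))_{u,v\in V}$, provided that the argument is insensitive to subdivision. Diagonal dominance does not meet this requirement. We instead compare $\mathbf K$ with a matrix whose inverse is sparse and explicit.

### 3.1 The Bethe Hessian

Put $q_{uv}=e^{-\lambda\ell_{uv}}$, and write $v\sim u$ for adjacency. Define a symmetric matrix $\mathbf H$ by
$$
(\mathbf Hf)(u)=f(u)+\sum_{v\sim u}\frac{q_{uv}^2f(u)-q_{uv}f(v)}{1-q_{uv}^2},\qquad f\in\mathbb R^V. \tag{2}
$$
This is the weighted Bethe Hessian, familiar from the Ihara–Bass formula (Bass, 1992; Watanabe and Fukumizu, 2009). For $\lambda>h(\mathcal G)$ it is positive definite, and
$$
\mathbf H^{-1}(u,y)=\sum_{\gamma:\,y\to u}e^{-\lambda\ell(\gamma)}, \tag{3}
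$$
the sum being over non-backtracking walks from $y$ to $u$.

The entry $\mathbf K(u,y)$ is the largest term of (3). On a tree it is the only term, so that $\mathbf K=\mathbf H^{-1}$ (cf. Bapat et al., 2006). Our main result says that on any network, positive definiteness survives when all the other terms are discarded.

**Theorem 1.** *Let $\mathcal G$ be any network and let $\lambda>0$. The kernel $\kappa_\lambda$ is valid if $\lambda\ge h_*(\mathcal G)$, and strictly valid if $\lambda>h_*(\mathcal G)$.*

Section S2.1 contains the proof. By (1), every network has a half-line of valid decay rates, which does not depend on the number or positions of the observation points.

### 3.2 Two-Step Comparison

The matrix $\mathbf H$ and formula (3) are known. The new ingredient is the following comparison of $\mathbf K$ with $\mathbf H^{-1}$.

**Step 1.** The matrix $\mathbf C=\mathbf I-\mathbf H\mathbf K$ has nonnegative entries. Geometrically, $d(\cdot,y)$ behaves as it would on a tree except where two shortest paths from $y$ meet, and all such meetings contribute with the same sign.

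**Step 2.** Because $\mathbf C$ is nonnegative, its spectral radius can be bounded with a single positive test vector. The entrywise positivity of $\mathbf K$ supplies a bound smaller than one. Since $\mathbf C$ is similar to the symmetric matrix $\mathbf I-\mathbf H^{1/2}\mathbf K\mathbf H^{1/2}$, it follows that $\mathbf K$ is positive definite.

**Remark 1.** Neither step estimates the size of the discarded terms in (3). This is why the argument works all the way down to $h(\mathcal G)$, where the series diverges.

## 4 Sharpness Theory

We now give three exact results. Theorem 2 treats networks of bounded entropy, Theorem 3 treats graphs of bounded degree, and Theorem 4 treats a single network.

**Theorem 2.** *Let $\eta>0$. A function $\phi:[0,\infty)\to\mathbb R$ is valid on every network with $h(\mathcal G)\le\eta$ if and only if*
$$
\phi(r)=a\,\mathbb 1(r=0)+b+\int_{[\eta,\infty)}e^{-\lambda r}\,\mathrm d\mu(\lambda) \tag{4}
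$$
*for some $a,b\ge0$ and some finite nonnegative measure $\mu$. Every such function is also valid on all networks with $h_*(\mathcal G)\le\eta$.*

The proof is in Section S2.2, and it assumes no regularity of $\phi$. The first two terms of (4) are a nugget and a constant. Apart from these, the valid functions are exactly the mixtures of the exponentials supplied by Theorem 1.

The Matérn class is one consequence. Let $\mathcal K_\nu$ be the modified Bessel function of the second kind. For $0<\nu<1/2$,
$$
(\lambda r)^\nu\mathcal K_\nu(\lambda r)=\frac{2^\nu\sqrt\pi}{\Gamma(1/2-\nu)}\int_1^\infty e^{-\lambda tr}(t^2-1)^{-\nu-1/2}\,\mathrm dt,
$$
and $\nu=1/2$ gives the exponential. Hence the shortest-path Matérn covariance is valid on any network when $0<\nu\le1/2$ and $\lambda\ge h_*(\mathcal G)$.

We next consider the vertices of an unweighted graph, with the convention $0^0=1$.

**Theorem 3.** *Let $\Delta\ge2$ be an integer and let $q\in\mathbb R$. The kernel $q^{d(u,v)}$ is positive semidefinite on the vertex set of every connected graph, finite or infinite, with all degrees at most $\Delta$ if and only if*
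$$
-\frac1\Delta\le q\le\frac1{\Delta-1}\qquad\text{or}\qquad q=1 .
$$

The proof is in Section S2.3. In particular, let a group have a finite symmetric generating set $S$ with $|S|\ge2$, and let $|g|$ be the word length. Then $g\mapsto q^{|g|}$ is a positive definite function whenever $-1/|S|\le q\le1/(|S|-1)$. Thus part of Haagerup's range holds in every finitely generated group.

On an individual network, the entropy condition need not be necessary. Suppose that the edge lengths are commensurable, so that all are integer multiples of some $2\ell$. Subdividing at spacing $\ell$ gives a bipartite graph with all edges of length $\ell$. In such a graph, call two distinct edges $e=uv$ and $e'=u'v'$ *opposite* if
$$
d(u,u')+d(v,v')\ne d(u,v')+d(v,u').
$$
This is the relation of Djoković (1973) and Winkler (1984). With $m_e$ the midpoint of $e$, define an $E\times E$ matrix by
$$
\mathbf T(e,e')=\kappa_\lambda(m_e,m_{e'})\,\mathbb 1(e\text{ and }e'\text{ are opposite}).
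$$

**Theorem 4.** *Let $(V,E)$ be bipartite with all edges of equal length, and let $\lambda>0$. The following are equivalent.*

*(a) $\kappa_\lambda$ is valid on $\mathcal G$.*

*(b) $\kappa_\lambda$ is positive semidefinite on the finite set of vertices and edge midpoints.*

*(c) Both $\mathbf K$ and $\mathbf I-\mathbf T$ are positive semidefinite.*

The proof is in Section S2.4. It splits the kernel into a vertex part and bridges along the edges. Decompositions of this kind were used by Anderes et al. (2020) to construct the resistance metric. The difference here is that bridges on opposite edges are correlated.

**Remark 2.** A metric has negative type exactly when $e^{-\lambda d}$ is valid for all $\lambda>0$ (Schoenberg, 1938). Campbell et al. (2025) showed that a graph with a $K_{2,3}$ minor is not of negative type after 180 vertices are inserted in each edge, and conjectured that three suffice. Inserting one vertex per edge gives a bipartite graph, whose vertices and midpoints are exactly the points obtained by inserting three. By Theorem 4, these points detect every invalid $\lambda$. Together with their theorem that the whole network is not of negative type, this gives the conjectured value.

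## 5 Decay Parameter Selection

Let $\mathbf B_\lambda$ be the matrix indexed by directed edges whose entry from $u\to v$ to $v\to w$ is $q_{vw}$ if $w\ne u$, all other entries being zero. Write $\rho$ for spectral radius. The series in Definition 2 converges exactly when $\rho(\mathbf B_\lambda)<1$. Moreover, $\rho(\mathbf B_\lambda)$ is continuous in $\lambda$, and $\rho(\mathbf B_{\lambda+t})\le e^{-t\ell_{\min}}\rho(\mathbf B_\lambda)$ for $t>0$. Therefore, for $\lambda>0$,
$$
\lambda\ge h(\mathcal G)\quad\Longleftrightarrow\quad\rho(\mathbf B_\lambda)\le1; \tag{5}
$$
see also Lim (2008, Theorem 4). Thus $h_*(\mathcal G)$ can be found by bisection on each block. This is done once for the network, and a likelihood may then be maximized over $\lambda>h_*(\mathcal G)$.

A sufficient condition that needs no eigenvalues is
$$
\sum_{w\sim v}\frac1{1+e^{\lambda\ell_{vw}}}\le1\qquad\text{for every }v\in V. \tag{6}
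$$
To see this, put $x_{u\to v}=1/(1+q_{uv})$. Under (6),
$$
(\mathbf B_\lambda x)_{u\to v}=\sum_{w\sim v,\ w\ne u}\frac{q_{vw}}{1+q_{vw}}\le1-\frac{q_{uv}}{1+q_{uv}}=x_{u\to v},
$$
so $\rho(\mathbf B_\lambda)\le1$.

## 6 Examples

In the first two examples the entropy is the exact threshold. In the third, Theorem 4 gives the exact threshold.

**Example 1 (Parallel routes).** Join two points by $n\ge3$ disjoint paths of arbitrary lengths $L_1,\dots,L_n$. For $n=3$ this is the basic forbidden network of Anderes et al. (2020). We claim that
$$
\kappa_\lambda\text{ is valid}\quad\Longleftrightarrow\quad\sum_{i=1}^n\frac1{1+e^{\lambda L_i}}\le1\quad\Longleftrightarrow\quad\lambda\ge h(\mathcal G).
$$
Put $q_i=e^{-\lambda L_i}$ and $\mathbf M=(\sqrt{q_iq_j}\,\mathbb 1(i\ne j))$. Apart from its ends, a non-backtracking walk is a sequence of routes with no immediate repetition. Hence $\lambda\ge h(\mathcal G)$ exactly when $\rho(\mathbf M)\le1$, that is, when $\mathbf I-\mathbf M$ is positive semidefinite. Since $\mathbf I-\mathbf M=\operatorname{diag}(1+q_i)-(\sqrt{q_iq_j})$, this is the middle condition. Theorem 1 shows that it is sufficient.

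For necessity, let $\delta=\min_iL_i/2$. Parametrize each route by the signed offset from its midpoint, with all routes oriented alike. For $|s|,|t|\le\delta$, the distance is $|s-t|$ within a route and $(L_i+L_j)/2-|s+t|$ between routes $i\ne j$. On each route apply the contrast
$$
f\mapsto f(0)-\frac{f(\delta)+f(-\delta)}{2\cosh(\lambda\delta)},
$$
which annihilates $e^{\pm\lambda s}$. Using $e^{\lambda|z|}=2\cosh(\lambda z)-e^{-\lambda|z|}$, the Gram matrix of the $n$ contrasts is $\tanh(\lambda\delta)(\mathbf I-\mathbf M)$. Validity forces this matrix to be positive semidefinite.

**Example 2 (Complete bipartite networks).** Take $K_{m,n}$ with $m,n\ge2$ and all edges of length $\ell$, and let $q=e^{-\lambda\ell}$. Counting walks gives $h=\log\{(m-1)(n-1)\}/(2\ell)$. On vectors that are constant on each side, the quadratic form of $\mathbf K$ has determinant
$$
mn(1-q^2)\{1-(m-1)(n-1)q^2\}.
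$$
So validity is again equivalent to $\lambda\ge h$. For $K_{3,2}$ with $\ell=1$, the threshold is $\log\sqrt2$, the scale at which Leinster (2013) found the magnitude of this graph to be undefined.

**Example 3 (Street grids).** Take a rectangular piece of the square grid with edge length $\ell$, and let $q=e^{-\lambda\ell}$. The matrix $\mathbf K$ is a Kronecker product of two exponential covariance matrices on the line, so it is positive semidefinite. Two edges are opposite exactly when one is a translate of the other in the perpendicular direction. Thus $\mathbf T$ is block diagonal with blocks $(q^{|i-j|+1}\mathbb 1(i\ne j))$. Their largest eigenvalues increase to $2q^2/(1-q)$ as the grid grows. By Theorem 4, $\kappa_\lambda$ is valid on all such grids if and only if
$$
\lambda\ell\ge\log2 .
$$
The general bound (1) gives $\log3$.

## 7 Statistical Applications

Let $\lambda>0$ satisfy $\lambda\ge h_*(\mathcal G)$. By Theorem 1, there is a centered Gaussian field $Z$ on $\mathcal G$ with covariance $\sigma^2\kappa_\lambda$. Since $\mathrm E\{Z(x)-Z(y)\}^2\le2\sigma^2\lambda d(x,y)$, Kolmogorov's criterion gives a continuous version. The Cox process with random intensity $e^Z$ (Møller et al., 1998) has constant intensity and pair correlation function
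$$
g(x,y)=\exp\{\sigma^2e^{-\lambda d(x,y)}\}.
$$
Thus every network carries clustered point processes whose pair correlation depends only on the shortest-path distance. This answers the existence question raised by the findings of Baddeley et al. (2017).

For testing, we also need the RKHS $\mathcal H(\kappa_\lambda)$ to be large. Let $W^{1,2}(\mathcal G)$ be the space of continuous functions that are absolutely continuous on each edge with square-integrable derivative. Its squared norm is $\int_{\mathcal G}(f'^2+f^2)$.

**Theorem 5.** *If $\lambda>h_*(\mathcal G)$, then $\mathcal H(\kappa_\lambda)=W^{1,2}(\mathcal G)$ with equivalent norms. Moreover, the following hold.*

*(a) Probability measures $P$ and $Q$ on $\mathcal G$ are equal if and only if $\iint\kappa_\lambda\,\mathrm d(P-Q)\,\mathrm d(P-Q)=0$.*

*(b) Let $X$ and $Y$ be random points of networks $\mathcal G$ and $\mathcal G'$, equipped with kernels $\kappa_\lambda$ and $\kappa_{\lambda'}$, where $\lambda'>h_*(\mathcal G')$. Put $\theta=P_{XY}-P_X\otimes P_Y$. Then $X$ and $Y$ are independent if and only if*
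$$
\iint\kappa_\lambda(x,x')\,\kappa_{\lambda'}(y,y')\,\mathrm d\theta(x,y)\,\mathrm d\theta(x',y')=0. \tag{7}
$$

The proof is in Section S2.5. Part (a) says that the metric $1-e^{-\lambda d}$ has strong negative type in the sense of Lyons (2013), even when $d$ is not of negative type. The left side of (7) is the Hilbert–Schmidt independence criterion of Gretton et al. (2005). Both kernels are bounded, continuous and characteristic, so the corresponding permutation test is consistent against every dependent alternative (Rindt et al., 2021). The test statistic uses only the shortest-path distances between observations.

## 8 Discussion

The shortest-path distance can be used for covariance modeling and kernel testing on every finite network, provided that correlation decays at least as fast as non-backtracking routes multiply. For the class of networks with bounded entropy, Theorem 2 shows that this describes all valid models. The restriction is real in practice. By Example 3, the exponential model on the infinite square grid cannot give neighboring intersections a correlation above $1/2$. When much longer ranges are needed, the alternatives cited in Section 1 remain appropriate.

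Two questions are not settled here. We have no finite necessary and sufficient criterion for a general network with incommensurable edge lengths. We also do not describe all valid functions on one fixed network, a class that can be larger than (4).

---

# SUPPLEMENTARY MATERIAL

Inequalities between vectors are entrywise. For symmetric matrices or kernels, $A\preceq A'$ means that $A'-A$ is positive semidefinite.

## S1 Background Materials

### S1.1 Matrices and Kernels

**Proposition S1.** *Let $\psi$ be a vector with positive entries.*

*(a) If $\mathbf A$ is symmetric with nonpositive off-diagonal entries and $\mathbf A\psi$ has positive entries, then $\mathbf A$ is positive definite.*

*(b) If $\mathbf A$ has nonnegative entries and $\mathbf A\psi\le c\psi$, then $\rho(\mathbf A)\le c$.*

Both parts follow from Gershgorin's theorem applied to $\operatorname{diag}(\psi)^{-1}\mathbf A\operatorname{diag}(\psi)$.

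**Proposition S2** (Aronszajn, 1950). *The following hold for positive semidefinite kernels.*

*(a) If $c_1\kappa'\preceq\kappa\preceq c_2\kappa'$ with $c_1,c_2>0$, then $\mathcal H(\kappa)=\mathcal H(\kappa')$ as sets.*

*(b) The RKHS of the restriction of $\kappa$ to a subset consists of the restrictions of the functions in $\mathcal H(\kappa)$.*

*(c) If $\kappa(x,y)=\prod_{i=1}^n\kappa_i(\pi_ix,\pi_iy)$ for some maps $\pi_i$, and $f_i\in\mathcal H(\kappa_i)$, then $\prod_if_i\circ\pi_i\in\mathcal H(\kappa)$.*

**Proposition S3** (Berg et al., 1984, Section 4.4). *Let $\phi:[0,\infty)\to\mathbb R$ be bounded, and suppose that every matrix $(\phi(r_i+r_j))$ with $r_i\ge0$ is positive semidefinite. Then*
$$
\phi(r)=a\,\mathbb 1(r=0)+\int_{[0,\infty)}e^{-\lambda r}\,\mathrm d\mu_0(\lambda)
$$
*for some $a\ge0$ and some finite nonnegative measure $\mu_0$.*

### S1.2 Blocks

Each edge lies in exactly one block, and each block $B$ is an isometric subspace of $\mathcal G$. Every component of $\mathcal G\setminus B$ is attached to $B$ at a single point. Let $\pi_B:\mathcal G\to B$ fix $B$ and send each such component to its point of attachment.

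If $\pi_Bx\neq\pi_By$, the part of a shortest path from $x$ to $y$ that lies in $B$ is a shortest path from $\pi_Bx$ to $\pi_By$. Otherwise that part has length zero. Summing over blocks gives
$$
d(x,y)=\sum_Bd(\pi_Bx,\pi_By),\qquad
\kappa_\lambda(x,y)=\prod_B\kappa_\lambda(\pi_Bx,\pi_By). \tag{S1}
$$

## S2 Technical Proofs

### S2.1 Proof of Theorem 1

We use three lemmas. The first is a known form of the weighted Ihara–Bass identity, proved here for completeness.

**Lemma S1.** *If $\lambda>h(\mathcal G)$, then $\mathbf H$ is positive definite and (3) holds. In particular, all entries of $\mathbf H^{-1}$ are positive.*

*Proof.* Fix $y\in V$. Let $g(u)$ be the right side of (3), which is finite and positive. Let $g_{vu}$ be the part of that sum due to walks whose last step is $v\to u$. Removing the last step of a walk gives
$$
g_{vu}=q_{uv}\{g(v)-g_{uv}\},\qquad g_{uv}=q_{uv}\{g(u)-g_{vu}\}.
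$$
Solving these two equations,
$$
g_{vu}=\frac{q_{uv}g(v)-q_{uv}^2g(u)}{1-q_{uv}^2}.
$$
Substituting into $g(u)=\mathbb 1(u=y)+\sum_{v\sim u}g_{vu}$ yields $(\mathbf Hg)(u)=\mathbb 1(u=y)$. This proves (3). Positive definiteness follows from Proposition S1(a) with $\psi=\mathbf H^{-1}(1,\dots,1)^\top$. ∎

**Lemma S2.** *For every $\lambda>0$, the matrix $\mathbf C=\mathbf I-\mathbf H\mathbf K$ has nonnegative entries.*

*Proof.* Fix $y\in V$ and let $f=\mathbf K(\cdot,y)$. If $v\sim u$, then $d(v,y)\le d(u,y)+\ell_{uv}$, so $f(v)\ge q_{uv}f(u)$. Every summand in (2) is therefore nonpositive. In particular, $(\mathbf Hf)(y)\le f(y)=1$.

Now let $u\ne y$, and let $v$ be the next vertex on a shortest path from $u$ to $y$. Then $q_{uv}f(v)=f(u)$, so the summand for this $v$ equals $-f(u)$. It cancels the first term of (2), and hence $(\mathbf Hf)(u)\le0$. ∎

**Lemma S3.** *Let $\lambda>h(\mathcal G)$ and $o\in V$. Suppose that $\varepsilon>0$ satisfies $\mathbf K(u,o)\ge\varepsilon\,\mathbf H^{-1}(u,o)$ for all $u\in V$. Then*
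$$
\varepsilon\,\mathbf H^{-1}\preceq\mathbf K\preceq(2-\varepsilon)\,\mathbf H^{-1}.
$$

*Proof.* Let $\psi=\mathbf H^{-1}(\cdot,o)$, which has positive entries by Lemma S1. As $\mathbf H$ and $\mathbf K$ are symmetric,
$$
\mathbf C^\top\psi=\psi-\mathbf K\mathbf H\psi=\psi-\mathbf K(\cdot,o)\le(1-\varepsilon)\psi .
$$
Lemma S2 and Proposition S1(b) give $\rho(\mathbf C)\le1-\varepsilon$. The matrix
$$
\mathbf H^{-1/2}\mathbf C\,\mathbf H^{1/2}=\mathbf I-\mathbf H^{1/2}\mathbf K\mathbf H^{1/2} \tag{S2}
$$
is symmetric and has the same eigenvalues as $\mathbf C$. So the eigenvalues of $\mathbf H^{1/2}\mathbf K\mathbf H^{1/2}$ lie in $[\varepsilon,2-\varepsilon]$, which is the claim. ∎

*Proof of Theorem 1.* Suppose first that $\lambda>h(\mathcal G)$. Given finitely many distinct points, subdivide so that they belong to $V$. This does not change $h(\mathcal G)$. All entries of $\mathbf K$ are positive, so some $\varepsilon>0$ satisfies the hypothesis of Lemma S3. Hence $\mathbf K$ is positive definite, and so is each of its principal submatrices.

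Next let $\lambda>h_*(\mathcal G)$, and let $x_1,\dots,x_n$ be distinct. For each block $B$, the Gram matrix of the set $\{\pi_Bx_1,\dots,\pi_Bx_n\}$ is positive definite by the first case. By (S1), the map $x\mapsto(\pi_Bx)_B$ is injective, and the Gram matrix of $x_1,\dots,x_n$ is a principal submatrix of the Kronecker product of these matrices. It is therefore positive definite.

Validity at $\lambda=h_*(\mathcal G)$ follows by letting $\lambda$ decrease to this value. ∎

### S2.2 Proof of Theorem 2

*Proof of Theorem 2.* The nugget and the constant are valid on every metric space, and nonnegative mixtures preserve validity. By Theorem 1, every function of the form (4) is therefore valid whenever $h_*(\mathcal G)\le\eta$, and in particular whenever $h(\mathcal G)\le\eta$.

Conversely, suppose that $\phi$ is valid on all networks with $h(\mathcal G)\le\eta$. Two points of an interval show that $|\phi(r)|\le\phi(0)$ for all $r$.

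Fix $r_1,\dots,r_n\ge0$ and $c_1,\dots,c_n\in\mathbb R$. Take a star with $N$ rays longer than $\max_ir_i$. It has entropy zero. On each ray, place the coefficient $c_i/N$ at distance $r_i$ from the center. Validity gives
$$
\Big(1-\frac1N\Big)\sum_{i,j}c_ic_j\phi(r_i+r_j)+\frac1N\sum_{i,j}c_ic_j\phi(|r_i-r_j|)\ge0 .
$$
Letting $N\to\infty$ shows that Proposition S3 applies. It remains to prove that its measure $\mu_0$ vanishes on $(0,\eta)$.

For $m\ge3$, give all edges of $K_{m,m}$ the length $\ell=\log(m-1)/\eta$. By (1), this network has entropy at most $\eta$. Place the coefficient $+1$ on the vertices of one side and $-1$ on those of the other. Validity gives
$$
\phi(0)-m\phi(\ell)+(m-1)\phi(2\ell)\ge0. \tag{S3}
$$
Since $m-1=e^{\eta\ell}$ and $\phi(\ell)\ge0$, this implies
$$
\int_{[0,\infty)}e^{(\eta-\lambda)\ell}\,(1-e^{-\lambda\ell})\,\mathrm d\mu_0(\lambda)=(m-1)\{\phi(\ell)-\phi(2\ell)\}\le\phi(0).
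$$
As $m\to\infty$, the nonnegative integrand tends to infinity at every $\lambda\in(0,\eta)$. Fatou's lemma gives $\mu_0((0,\eta))=0$. Thus (4) holds with $b=\mu_0(\{0\})$ and with $\mu$ the restriction of $\mu_0$ to $[\eta,\infty)$. ∎

### S2.3 Proof of Theorem 3

*Proof of Theorem 3.* For necessity, a single edge forces $|q|\le1$. The constant vector on the complete graph $K_{\Delta+1}$ forces $1+\Delta q\ge0$. The test vector used for (S3), applied to $K_{\Delta,\Delta}$, forces $(1-q)\{1-(\Delta-1)q\}\ge0$. Together these give the stated range.

For sufficiency, we may assume that the graph is finite. Indeed, given finitely many vertices, the union of one shortest path for each pair is a finite connected subgraph that preserves their distances. The cases $q=0$ and $q=1$ are trivial. For $0<q<1$ with $q\le1/(\Delta-1)$, apply Theorem 1 and (1) with unit edge lengths.

Now let $q=-r$ with $0<r\le1/\Delta$. Put $\mathbf K=(q^{d(u,v)})$, define $\mathbf H$ by (2) with every $q_{uv}$ equal to $q$, and let $\mathbf C=\mathbf I-\mathbf H\mathbf K$. In row $u$ of $\mathbf H$, the diagonal entry exceeds the sum of the absolute off-diagonal entries by $1-\deg(u)\,r/(1+r)>0$. So $\mathbf H$ is positive definite. By (S2), it suffices to prove that $\rho(\mathbf C)\le1$. We do this by bounding the absolute column sums.

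Fix $y$ and put $k(u)=d(u,y)$. Let $n_-(u)$, $n_0(u)$ and $n_+(u)$ count the neighbors of $u$ at distance $k(u)-1$, $k(u)$ and $k(u)+1$ from $y$. In (2), applied to $f=q^{k(\cdot)}$, each such neighbor contributes $-f(u)$, $-qf(u)/(1+q)$ and $0$, respectively. Hence $\mathbf C(y,y)=0$, and for $u\ne y$,
$$
|\mathbf C(u,y)|\le r^{k(u)}\Big\{n_-(u)-1+\frac r{1-r}\,n_0(u)\Big\}.
$$

For each $u\ne y$, choose one neighbor closer to $y$ as its parent. Let $c(u)$ be the number of children of $u$. Consider the edges between consecutive levels that do not join a child to its parent. None of them meets $y$, and counting them from either end gives
$$
\sum_{u\ne y}r^{k(u)}\{n_-(u)-1\}=\sum_{u\ne y}r^{k(u)+1}\{n_+(u)-c(u)\}.
$$
We also have $n_+(u)+n_0(u)\le\Delta-1$ for $u\ne y$, and $r\le r/(1-r)\le1/(\Delta-1)$. Therefore
$$
\sum_u|\mathbf C(u,y)|\le\sum_{u\ne y}r^{k(u)}\,\frac{\Delta-1-c(u)}{\Delta-1}\le\sum_{u\ne y}r^{k(u)}\{1-r\,c(u)\}=r\deg(y)\le1 .
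$$
The equality holds because $\sum_{u\ne y}r^{k(u)+1}c(u)=\sum_{w:\,k(w)\ge2}r^{k(w)}$. Hence $\rho(\mathbf C)\le1$. ∎

### S2.4 Proof of Theorem 4

By rescaling, take all edge lengths equal to one, and write $\kappa=\kappa_\lambda$. For a function $f$ on $\mathcal G$, let $\Pi f$ agree with $f$ on $V$ and be a linear combination of $e^{\lambda s}$ and $e^{-\lambda s}$ on each edge. Let $\tilde\kappa$ be obtained by applying $\Pi$ to both arguments of $\kappa$, and put $R=\kappa-\tilde\kappa$. For $s,t\in[0,1]$, define
$$
\beta(s,t)=\frac{2\sinh\{\lambda\min(s,t)\}\,\sinh\{\lambda(1-\max(s,t))\}}{\sinh\lambda}.
$$
This is the covariance of an Ornstein–Uhlenbeck bridge. It is positive semidefinite, vanishes when either argument is $0$ or $1$, and satisfies $\beta(1-s,1-t)=\beta(s,t)$.

**Lemma S4.** *On $e\times e$, we have $R(s,t)=\beta(s,t)$. If $e\ne e'$, then with suitable orientations of the two edges, $R(s,t)=-\mathbf T(e,e')\,\beta(s,1-t)$ on $e\times e'$.*

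*Proof.* On one edge, $\kappa(s,t)=e^{-\lambda|s-t|}$. Applying $\Pi$ in $s$ gives
$$
\frac{\sinh\{\lambda(1-s)\}\,e^{-\lambda t}+\sinh(\lambda s)\,e^{-\lambda(1-t)}}{\sinh\lambda},
$$
which is unchanged by $\Pi$ in $t$. Subtracting it from $e^{-\lambda|s-t|}$ leaves $\beta(s,t)$.

For distinct edges $e=uv$ and $e'=u'v'$, label the ends so that $k=d(u,u')$ is the smallest of the four distances between an end of $e$ and an end of $e'$. Since the graph is bipartite,
$$
d(u,v')=d(v,u')=k+1,\qquad d(v,v')\in\{k,k+2\}.
$$
The edges are opposite exactly when $d(v,v')=k$. Let $x\in e$ and $y\in e'$ lie at distances $s$ from $u$ and $t$ from $u'$. A path from $x$ to $y$ leaves $e$ and enters $e'$ at endpoints, so
$$
d(x,y)=\min\{k+s+t,\ k+2+s-t,\ k+2-s+t,\ d(v,v')+2-s-t\}.
$$
The two middle terms are never smaller than the first.

If the edges are not opposite, then $d(x,y)=k+s+t$. In this case $\kappa$ is unchanged by $\Pi$ in both arguments, and $R=0$.

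If they are opposite, then $d(x,y)=k+1-|s+t-1|$ and $\mathbf T(e,e')=e^{-\lambda(k+1)}$. Hence
$$
\kappa(x,y)=\mathbf T(e,e')\big[2\cosh\{\lambda(s+t-1)\}-e^{-\lambda|s-(1-t)|}\big].
$$
The hyperbolic cosine is unchanged by $\Pi$ in both arguments. The one-edge calculation applied to the remaining term gives the result. ∎

*Proof of Theorem 4.* It is clear that (a) implies (b).

Assume (b). Then $\mathbf K$ is positive semidefinite. Consider the contrasts $f\mapsto f(m_e)-(\Pi f)(m_e)$ for $e\in E$, which involve only vertices and midpoints. They annihilate $\tilde\kappa$ in each argument, and $R$ vanishes when either argument is a vertex. By Lemma S4, their Gram matrix under $\kappa$ is
$$
\big(R(m_e,m_{e'})\big)_{e,e'\in E}=\beta(\tfrac12,\tfrac12)\,(\mathbf I-\mathbf T).
$$
Since $\beta(\tfrac12,\tfrac12)>0$, (c) follows.

Assume (c). The kernel $\tilde\kappa$ is positive semidefinite, because each of its Gram matrices has the form $\mathbf A\mathbf K\mathbf A^\top$. It remains to treat $R$, for which mass at the vertices may be ignored. Let $\xi$ be a finitely supported signed measure, let $\xi_e$ be its restriction to the interior of $e$, and put
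$$
a_e=\Big(\iint\beta\,\mathrm d\xi_e\,\mathrm d\xi_e\Big)^{1/2}.
$$
This number does not depend on the orientation of $e$. Lemma S4 and the Cauchy–Schwarz inequality for $\beta$ give
$$
\iint R\,\mathrm d\xi\,\mathrm d\xi\ \ge\ \sum_ea_e^2-\sum_{e\ne e'}\mathbf T(e,e')\,a_ea_{e'}=a^\top(\mathbf I-\mathbf T)a\ \ge\ 0 .
$$
Thus $\kappa=\tilde\kappa+R$ is valid. ∎

### S2.5 Proof of Theorem 5

Edge lengths are again arbitrary, and $\Pi$ is defined as in Section S2.4. On $W^{1,2}(\mathcal G)$, consider the bilinear form
$$
\mathcal E(f,g)=\frac1{2\lambda}\int_{\mathcal G}(f'g'+\lambda^2fg)+\sum_{v\in V}\Big\{1-\frac{\deg(v)}2\Big\}f(v)g(v).
$$
Vertices of degree two contribute nothing, so $\mathcal E$ is not affected by subdivision.

**Lemma S5.** *Let $\lambda>h(\mathcal G)$. Then $\mathcal E$ is an inner product whose norm is equivalent to that of $W^{1,2}(\mathcal G)$. Let $\kappa^\circ$ be its reproducing kernel. For every subdivision, the Gram matrix of $\kappa^\circ$ on the vertices is the corresponding $\mathbf H^{-1}$.*

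*Proof.* On an edge $uv$, write $q=q_{uv}$. Direct integration gives
$$
\frac1{2\lambda}\int_{uv}\{(\Pi f)'^2+\lambda^2(\Pi f)^2\}
=\frac{f(u)^2+f(v)^2}2+\frac{q^2\{f(u)^2+f(v)^2\}-2qf(u)f(v)}{1-q^2}.
$$
Summing over edges yields $\mathcal E(\Pi f,\Pi f)=f_V^\top\mathbf Hf_V$, where $f_V$ is the vector of vertex values.

The function $f_0=f-\Pi f$ vanishes on $V$, so integration by parts gives $\mathcal E(f_0,\Pi g)=0$. With $g_0=g-\Pi g$, we obtain
$$
\mathcal E(f,g)=f_V^\top\mathbf Hg_V+\frac1{2\lambda}\int_{\mathcal G}(f_0'g_0'+\lambda^2f_0g_0). \tag{S4}
$$
Point evaluations are bounded on $W^{1,2}(\mathcal G)$, so $\mathcal E$ is bounded. The matrix $\mathbf H$ is positive definite by Lemma S1, and the Sobolev norm of $\Pi f$ is at most a constant times the Euclidean norm of $f_V$. So (S4) also bounds $\mathcal E(f,f)$ below by a positive multiple of the squared Sobolev norm.

For $y\in V$, let $g=\Pi g$ have vertex values $\mathbf H^{-1}(\cdot,y)$. By (S4), $\mathcal E(f,g)=f(y)$ for all $f$, so $g=\kappa^\circ(\cdot,y)$. The same argument applies to every subdivision. ∎

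*Proof of Theorem 5.* Suppose first that $\lambda>h(\mathcal G)$, and fix $o\in V$. The function $\kappa^\circ(\cdot,o)$ is continuous on a compact space and hence bounded, while $\kappa_\lambda(\cdot,o)$ is bounded away from zero. Choose $\varepsilon>0$ with $\kappa_\lambda(x,o)\ge\varepsilon\kappa^\circ(x,o)$ for all $x\in\mathcal G$. By Lemma S5, this one value of $\varepsilon$ satisfies the hypothesis of Lemma S3 for every subdivision. Therefore
$$
\varepsilon\kappa^\circ\preceq\kappa_\lambda\preceq(2-\varepsilon)\kappa^\circ\qquad\text{on }\mathcal G,
$$
and Proposition S2(a) gives $\mathcal H(\kappa_\lambda)=W^{1,2}(\mathcal G)$.

Now let $\lambda>h_*(\mathcal G)$, so that the first case applies to each block. By Proposition S2(b), any $f\in\mathcal H(\kappa_\lambda)$ lies in $W^{1,2}(B)$ for every block $B$, and hence in $W^{1,2}(\mathcal G)$.

Conversely, let $f\in W^{1,2}(\mathcal G)$. Each $W^{1,2}(B)$ contains the constants. By (S1) and Proposition S2(c), $\mathcal H(\kappa_\lambda)$ therefore contains the constants and every $f\circ\pi_B$. The difference $f-\sum_Bf\circ\pi_B$ is constant along each edge, and so is constant on $\mathcal G$. Thus $f\in\mathcal H(\kappa_\lambda)$. Both spaces are complete and have bounded point evaluations, so their norms are equivalent by the closed graph theorem.

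For (a), the double integral is the squared norm of the functional $f\mapsto\int f\,\mathrm d(P-Q)$ on $\mathcal H(\kappa_\lambda)$. Since $W^{1,2}(\mathcal G)$ is uniformly dense in the continuous functions, this functional vanishes exactly when $P=Q$.

For (b), the left side of (7) is the squared norm of integration against $\theta$ on the tensor product of the two RKHSs. If it vanishes, then $\operatorname{cov}\{f(X),g(Y)\}=0$ for all $f\in W^{1,2}(\mathcal G)$ and $g\in W^{1,2}(\mathcal G')$. By density, the same holds for all continuous $f$ and $g$, so $X$ and $Y$ are independent. Conversely, independence means that $\theta=0$. ∎
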